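# Quantum Toda lattices from flag manifolds $G/B$: a short proof of Kim's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a connected semisimple complex Lie group $G$ of rank $l$, a Borel subgroup $B$ and a maximal torus $T\subset B$. Kim [14] described the quantum cohomology of $X=G/B$ by means of the Toda lattice of the Langlands dual group $G^\vee$. We give a short proof of his result, in which the integrals of the lattice are produced by $X$ itself and need not be constructed beforehand.

Let $\mathfrak h=\operatorname{Lie}T$, with Weyl group $W$, simple coroots $\alpha_i^\vee$ and fundamental weights $\lambda_i$. Choose a form $(\,,\,)$ on $\mathfrak h$ which on each simple factor is a nonzero multiple of the Killing form. We identify a vector $p=(p_1,\dots,p_l)$ with $\sum p_i\alpha_i^\vee\in\mathfrak h$, so that $p_i=\lambda_i(p)$, and put
$$Q(p)=(p,p)=\sum_{i,j}(\alpha_i^\vee,\alpha_j^\vee)\,p_ip_j,\qquad c_i=(\alpha_i^\vee,\alpha_i^\vee).$$
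The Toda lattice of $G^\vee$ has the Hamiltonian
$$H=Q(p)-\sum_i c_iq_i\in\mathbb C[p,q],$$
where the Poisson bracket is given by $\{p_i,q_j\}=\delta_{ij}q_j$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$. An *integral* is a polynomial $F$ with $\{H,F\}=0$. The letter $p_i$ will also denote the divisor class on $X$ attached to $\lambda_i$.

**THEOREM I** (Kim). *Sending $p_i$ to the corresponding divisor class and $q_i$ to the quantum parameter gives an isomorphism*
$$\mathbb C[p_1,\dots,p_l,q_1,\dots,q_l]/I\;\cong\;QH^*(G/B),$$
*where $I$ is generated by the integrals without constant term.*

Let $\mathcal D$ be the $\mathbb C[\hbar]$-algebra of operators generated by $q_i=e^{t_i}$ and $P_i=\hbar\,\partial/\partial t_i$. A *quantum integral* is an element of $\mathcal D$ which commutes with
$$\hat H=Q(P)-\sum_i c_iq_i .$$
The constant term of an operator is the element of $\mathbb C[\hbar]$ obtained by setting $q=P=0$.

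**THEOREM II** (Kim). *The quantum $\mathcal D$-module of $G/B$ is $\mathcal D/\mathcal I$, where $\mathcal I$ is the left ideal generated by the quantum integrals without constant term.*

Kim specifies $I$ and $\mathcal I$ by generators coming from invariant polynomials on $\operatorname{Lie}G^\vee$. We check in Sections 2 and 4 that these generate the ideals above.

The proof rests on one observation. The ring $H^*_G(X)$ is a polynomial ring in $p_1,\dots,p_l$, and therefore the $G$-equivariant quantum $\mathcal D$-module of $X$ is *free of rank one*. The characteristic classes of $G$ act on it by endomorphisms, that is, by right multiplication by commuting elements of $\mathcal D$. The class $Q$ acts by $\hat H$, so these elements are quantum integrals. To forget the group action is to divide by them, and this is Theorem II.

*Remarks.* 1. The proof in [14] (see also [7], [8]) has three parts. Quantum integrals are constructed from the center of the enveloping algebra, following Kostant [15]. They are shown to annihilate Givental's solutions of the quantum differential equation. A Poincaré series count and an induction then show that no relations are missing. Mare [17] made the second part elementary, and takes the first from Goodman and Wallach [11]. The argument below needs none of the three parts, and it proves the integrability of the quantum lattice along the way. In exchange it uses the formal properties of the quantum product in their $G$-equivariant form.

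2. The closest antecedent is the introduction of Givental and Kim [9]. After stating their computation for $\mathrm{SL}_n$, then conditional, they observe that the equivariant quantum ring is a polynomial ring in which the Chern classes give a Lagrangian foliation. They offer this as a reason to expect some integrable system. We carry out that idea for $\mathcal D$-modules, where it becomes a proof for every $G$. I do not know of an earlier proof along these lines.

3. Several ingredients are known, and are reproved here. The Proposition of Section 4 is from [14]. Lemma 1(a) adapts the lowest-term argument of [14, Lemma 1]. The centralizer of the Toda Hamiltonian was determined in [11], and the Lax equation is classical [16]. For the treatment of the quantum connection as a cyclic $\mathcal D$-module, compare [12].

4. Other routes to these results pass through Whittaker vectors [2], the Springer resolution [3], or Peterson's theory [4]. Finite-difference analogues are studied in [10] and in the recent preprint [18], whose full text I have not seen.

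*Structure of the paper.* Section 2 contains an elementary lemma on integrals. Section 3 states the general facts on quantum cohomology that we use. The theorems are proved in Section 4. Section 5 gives two examples, and Section 6 deduces the equivariant presentation.

## 2. Toda lattices

Every element of $\mathcal D$ is uniquely a finite sum
$$F=\sum_{d\in\mathbb Z_{\ge0}^l}q^df_d(P),\qquad f_d\in\mathbb C[\hbar][p],$$
and $f(P)q^d=q^df(P+\hbar d)$. We call $f_0$ the *leading part* of $F$, and write $|d|=\sum d_i$. The bracket $\{F,F'\}=\hbar^{-1}[F,F']$ on $\mathcal D$ induces the Poisson bracket on $\mathcal D/\hbar\mathcal D=\mathbb C[p,q]$. We have
$$\{Q(P),\,q^df(P)\}=q^d\,\bigl(2(d,P)+\hbar(d,d)\bigr)f(P),\tag{1}$$
$$\{q^df(P),\,q_i\}=q^dq_i\,\frac{f(P+\hbar\alpha_i^\vee)-f(P)}{\hbar}.\tag{2}$$
The classical formulas are obtained at $\hbar=0$, where the quotient in (2) becomes $\partial f/\partial p_i$. The following proof is to be read in both settings.

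**LEMMA 1.** *Let $F$ be a classical or a quantum integral, with leading part $f_0$.*

(a) *If $f_0=0$, then $F=0$.*

(b) *The polynomial $f_0$ is $W$-invariant.*

*Proof.* (a) Suppose $F\neq0$, and choose $d$ with $f_d\ne0$ and $|d|$ minimal. The potential $\sum c_iq_i$ raises $|d|$, so the $q^d$-term of $\{\hat H,F\}$ is given by (1). It is nonzero, because $d\neq0$ and the form is nondegenerate. This is a contradiction.

(b) Fix $i$ and set $q_j=0$ for all $j\ne i$. This respects products and brackets. The Hamiltonian becomes $H_i=Q(P)-c_iq_i$, the $P_j$ with $j\neq i$ become central, and $F$ becomes a sum $\sum_{n=0}^Nq_i^ng_n(P)$ with $g_0=f_0$ and with zero bracket against $H_i$.

By (2), the vanishing of the $q_i^{N+1}$-term of this bracket says that $g_N$ does not involve $P_i$. If $N>0$, we can therefore subtract $g_N\cdot(-H_i/c_i)^N$, which lowers $N$ and keeps the bracket zero. By induction the sum is a polynomial in $H_i$, $\hbar$ and the $P_j$ with $j\ne i$.

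Now set $q_i=0$. We find that $f_0$ is a polynomial in $Q$, $\hbar$ and the $p_j$ with $j\neq i$. All of these are fixed by the $i$-th simple reflection, and these reflections generate $W$. □

We next match the classical integrals with those used in [14]. The Lie algebra $\mathfrak g^\vee$ of $G^\vee$ has Cartan subalgebra $\mathfrak h^*$ and simple roots $\alpha_i^\vee$. Put $h_i=(\alpha_i^\vee,\cdot)\in\mathfrak h^*$, choose root vectors $e_i^\pm$ with $[e_i^+,e_j^-]=\delta_{ij}h_i$, and let
$$L=\sum_i\Bigl(p_ih_i+q_ie_i^--\tfrac12c_ie_i^+\Bigr),\qquad Y=2\sum_iq_ie_i^- .$$
Then
$$\{H,L\}=\sum_i\bigl(c_iq_ih_i+2(\alpha_i^\vee,p)\,q_ie_i^-\bigr)=[Y,L].$$
Hence $\varphi(L)$ is an integral for each Ad-invariant polynomial $\varphi$ on $\mathfrak g^\vee$. Its leading part is $\varphi(\sum p_ih_i)$, since conjugation by the dual torus contracts the $e_i^+$ to zero. By Chevalley's restriction theorem, every $W$-invariant polynomial is such a leading part. So by Lemma 1 the integrals are exactly the functions $\varphi(L)$, which are the functions denoted $u^f_T$ in [14].

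## 3. Quantum cohomology

We may assume that $G$ is simply connected. Cohomology has complex coefficients, and degrees are complex degrees.

Let $R=H_G^*(\mathrm{pt})$, and let $R_+$ be its ideal of elements of positive degree. Borel's description [1] reads
$$H^*_G(X)=\mathbb C[p_1,\dots,p_l],\qquad R=\mathbb C[p]^W,\qquad H^*(X)=H^*_G(X)/R_+H^*_G(X),$$
and $H_G^*(X)$ is free over $R$. Here $p_i$ is the equivariant first Chern class of the globally generated line bundle attached to $\lambda_i$. Note that $Q\in R$.

Let $\pi_i:X\to X_i$ be the $\mathbb P^1$-fibration given by the $i$-th minimal parabolic subgroup, and let $\beta_i$ be the class of a fiber. The bases $\{p_i\}$ and $\{\beta_i\}$ are dual, every curve has class $\sum d_i\beta_i$ with $d_i\geq0$, and $c_1(X)=2\sum p_i$.

The group $G$ acts on the moduli spaces of genus zero stable maps to $X$. Equivariant integration over them gives $R$-multilinear invariants $\langle a_1,\dots,a_n\rangle_d\in R$. With $g$ the equivariant Poincaré pairing, the quantum product is defined by
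$$g(a\circ b,c)=\sum_dq^d\langle a,b,c\rangle_d .$$
We use the following foundational facts ([6], [13]; see [5] for the nonequivariant theory).

- **(A)** The product makes $QH_G^*(X)=H_G^*(X)[q]$ a commutative, associative, graded $R[q]$-algebra with unit $1$, where $\deg q_i=2$. Modulo the $q_i$ it is the cup product.
- **(B)** For $d\neq0$ one has the divisor axiom $\langle p_i,a,b\rangle_d=d_i\langle a,b\rangle_d$.
- **(C)** Modulo $R_+$, the algebra $QH^*_G(X)$ is $QH^*(X)$.

These are general properties of equivariant Gromov–Witten theory and involve no computation on $X$. They are proved as in the nonequivariant case, since all the natural maps between the moduli spaces are equivariant.

Define $R$-linear operators $A_d$ by $g(A_da,b)=\langle a,b\rangle_d$. Then (B) says that
$$p_i\circ a=p_ia+\sum_{d\ne0}d_i\,q^dA_d(a),\tag{3}$$
where juxtaposition of classes is the cup product. Consider
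$$M=H_G^*(X)[q,\hbar],\qquad \nabla_i=\hbar\,q_i\frac{\partial}{\partial q_i}+p_i\circ .$$
The operators $p_i\circ$ commute by (A). By (3), the expression $q_i\partial_{q_i}(p_j\circ)=\sum d_id_jq^dA_d$ is symmetric in $i$ and $j$. Therefore $[\nabla_i,\nabla_j]=0$, and clearly $[\nabla_i,q_j]=\delta_{ij}\hbar q_j$. So $M$ is a left $\mathcal D$-module in which $P_i$ acts by $\nabla_i$. *This action is $R$-linear.* By (C), the quotient
$$\overline M=M/R_+M=H^*(X)[q,\hbar]$$
is the $\mathcal D$-module defined in the same way from the ordinary quantum product.

The quantum $\mathcal D$-module of $X$ is $\mathcal D/\operatorname{Ann}(1)$, where $1\in\overline M$. In [6] and [14] this definition is phrased through solutions, and we check that the two versions agree. There one takes, for $a\in H^*(X)$, the formal solution
$$s_a=e^{\sum p_it_i/\hbar}a+O(q)\in H^*(X)[t,\hbar^{\pm1}][[q]]$$
of the equations $P_is=p_i\circ s$. One then divides $\mathcal D$ by the common annihilator of the functions $g(s_a,1)$.

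Since $p_i\circ$ is self-adjoint, $P_i\,g(s_a,m)=g(s_a,\nabla_im)$ for $m\in\overline M$. Hence $D\,g(s_a,1)=g(s_a,D\cdot1)$ for all $D\in\mathcal D$. If $D\cdot1\neq0$ and $q^dm_d$ is a term of it with $|d|$ minimal, the coefficient of $q^d$ in this series is $g(e^{\sum p_it_i/\hbar}a,m_d)$, which is nonzero for some $a$. So the common annihilator is $\operatorname{Ann}(1)$. The solutions play no further role.

## 4. Quantum $\mathcal D$-module of $G/B$

Only one Gromov–Witten invariant has to be computed.

**PROPOSITION.** *In $M$ one has $\hat H\cdot1=Q$.*

*Proof.* By (A), $p_i\circ p_j=p_ip_j+\sum_kn_kq_k$ for some numbers $n_k$. By (C) we may compute them nonequivariantly, and the divisor axiom gives
$$n_k=\langle p_i,p_j,\mathrm{pt}\rangle_{\beta_k}=\delta_{ik}\delta_{jk}\langle \mathrm{pt}\rangle_{\beta_k}.$$
The class $\sum_{m\ne k}p_m$ is the pullback of an ample class on $X_k$ and vanishes on $\beta_k$. So the curves of class $\beta_k$ are the fibers of $\pi_k$. Exactly one of them passes through each point, and $\langle\mathrm{pt}\rangle_{\beta_k}=1$. Thus
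$$P_iP_j\cdot1=p_i\circ p_j=p_ip_j+\delta_{ij}q_i .$$
Multiplying by $(\alpha_i^\vee,\alpha_j^\vee)$ and summing gives $Q(P)\cdot1=Q+\sum c_iq_i$. □

**LEMMA 2.** *The map $\mathcal D\to M$, $D\mapsto D\cdot1$, is bijective.*

*Proof.* Give $\hbar$ and $P_i$ degree $1$ and $q_i$ degree $2$. The map then preserves degrees, and the graded pieces are finite dimensional. The monomials $\hbar^kq^dP^m$ form a basis of $\mathcal D$, and by Borel's description the monomials $\hbar^kq^dp^m$ form a basis of $M$. Modulo the $q_j$, the operator $\nabla_i$ is cup product with $p_i$. Hence
$$\hbar^kq^dP^m\cdot1=\hbar^kq^dp^m+\bigl(\text{terms in }q^{d'}\text{ with }|d'|>|d|\bigr).\tag{4}$$
So in each degree the matrix of the map is unitriangular. □

*Proof of Theorem II.* For $u\in R$, let $D_u\in\mathcal D$ be the unique operator with
$$D_u\cdot1=u .$$
Its leading part is $u$ by (4), and $D_Q=\hat H$ by the Proposition. Because the action is $R$-linear,
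$$(DD_u)\cdot1=D\cdot u=u\,(D\cdot1)\qquad\text{for all }D\in\mathcal D.\tag{5}$$

Taking $D=D_v$ in (5) gives $D_vD_u=D_{uv}=D_uD_v$. In particular every $D_u$ commutes with $\hat H$. Conversely, by Lemma 1(b) the leading part of any quantum integral has the form $\sum\hbar^ku_k$ with $u_k\in R$. By Lemma 1(a) that integral equals $\sum\hbar^kD_{u_k}$. It has no constant term exactly when all $u_k$ lie in $R_+$. Thus
$$\mathcal I=\sum_{u\in R_+}\mathcal D\,D_u .$$

By (5), the isomorphism of Lemma 2 carries $\mathcal DD_u$ onto $uM$, and hence $\mathcal I$ onto $R_+M$. It therefore induces an isomorphism
$$\mathcal D/\mathcal I\;\xrightarrow{\ \sim\ }\;M/R_+M=\overline M,\qquad 1\mapsto 1.\tag{6}$$
In particular $\operatorname{Ann}(1)=\mathcal I$. □

*Proof of Theorem I.* Let $F_u\in\mathbb C[p,q]$ be the reduction of $D_u$ modulo $\hbar$. It is an integral with leading part $u$. By Lemma 1 every integral is of this form, so $I$ is generated by the $F_u$ with $u\in R_+$.

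Now reduce (6) modulo $\hbar$. The left side becomes $\mathbb C[p,q]/I$. The right side becomes $QH^*(X)$, on which $P_i$ acts by $p_i\circ$. So the resulting bijection is the ring homomorphism in the statement. □

The proof has also established the integrability of the quantum lattice.

**COROLLARY.** *The map $u\mapsto D_u$ extends to an isomorphism of $\mathbb C[p]^W[\hbar]$ onto the centralizer of $\hat H$ in $\mathcal D$. If $u_1,\dots,u_l$ are homogeneous generators of $\mathbb C[p]^W$, then the $D_{u_k}$ generate $\mathcal I$ and the $F_{u_k}$ generate $I$.*

*Remark.* Although it is not needed above, we verify that the operators written down in [14] are the $D_u$. Write $\mathfrak g^\vee=\mathfrak n^+\oplus\mathfrak h^*\oplus\mathfrak n^-$ and $\mathfrak b=\mathfrak n^+\oplus\mathfrak h^*$, and let $\rho\in\mathfrak h$ be half the sum of the positive coroots. Let $\chi$ be the character of $\mathfrak n^-$ with $\chi(e_i^-)=-c_i/2$. Let $\delta:U(\mathfrak g^\vee)\to U(\mathfrak b)$ be the projection along the left ideal generated by the elements $y-\chi(y)$, $y\in\mathfrak n^-$. Define a homomorphism $\tau:U(\mathfrak b)\to\mathcal D[\hbar^{-1}]$ by
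$$\lambda_i\mapsto\hbar^{-1}P_i+\lambda_i(\rho),\qquad e_i^+\mapsto\hbar^{-2}q_i,\qquad[\mathfrak n^+,\mathfrak n^+]\mapsto0 .$$
For $u\in R$ homogeneous of degree $k$, Kim's operator is $\hbar^k\tau\delta(z)$, where $z$ is the central element with Harish-Chandra image $u$.

For central $z,z'$ we have $zz'\equiv\delta(z')z\equiv\delta(z')\delta(z)$ modulo the left ideal, so the operators $\tau\delta(z)$ commute. The Casimir element is $Q(\lambda)-2(\rho,\lambda)+2\sum_{\alpha>0}e^+_\alpha e^-_\alpha$, where $\lambda=(\lambda_1,\dots,\lambda_l)$ and $e^\pm_\alpha$ are dual root vectors. It goes to $\hbar^{-2}\hat H-(\rho,\rho)$. Finally $z$ has weight zero, so each of its ordered monomials outside $U(\mathfrak h^*)$ begins with a factor from $\mathfrak n^+$. Hence $\hbar^k\tau\delta(z)$ commutes with $\hat H$ and has leading part $u$. By Lemma 1(a), applied after clearing powers of $\hbar$, it equals $D_u$.

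## 5. Examples

1) Let $G=\mathrm{SL}_2$. Then $R=\mathbb C[p^2]$ and $P^2\cdot1=p^2+q$. So $D_{p^2}=P^2-q$, and $QH^*(\mathbb P^1)=\mathbb C[p,q]/(p^2-q)$.

2) Let $G=\mathrm{SL}_3$, with $c_1=c_2=2$. The ring $R$ is generated by $Q=2(p_1^2-p_1p_2+p_2^2)$ and $u=p_1^2p_2-p_1p_2^2$. We compute $D_u$ from its definition.

In (3), only the terms with $|d|=1$ contribute in degree three, and $A_{\beta_j}=\pi_j^*\pi_{j*}$. For $i\ne j$ the class $p_i^2$ is pulled back from $X_j$, so $A_{\beta_j}$ kills it. Therefore
$$P_jP_i^2\cdot1=\nabla_j(p_i^2+q_i)=p_i^2p_j+q_ip_j ,$$
and
$$D_u=P_1^2P_2-P_1P_2^2-q_1P_2+q_2P_1 .$$
Modulo $\hbar$ this is the determinant of the Lax matrix
$$L=\begin{pmatrix}p_1&-1&0\\ q_1&p_2-p_1&-1\\ 0&q_2&-p_2\end{pmatrix},$$
in agreement with Section 2.

## 6. Equivariant quantum cohomology

The equivariant presentation of [14, §6] follows from the same lemma. Write $H_T^*(\mathrm{pt})=\mathbb C[x_1,\dots,x_l]$, where $x_i$ is the restriction of $p_i$ to the base point of $X$.

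**THEOREM.** *The ring $QH^*_G(G/B)$ is the polynomial ring $\mathbb C[p,q]$, in which $u\in R$ is represented by the integral $F_u$. Moreover*
$$QH_T^*(G/B)\cong\mathbb C[p,q,x]\big/\bigl(F_{u_k}(p,q)-u_k(x):1\le k\le l\bigr).$$

*Proof.* Reducing Lemma 2 modulo $\hbar$ gives a ring isomorphism $\mathbb C[p,q]\to QH_G^*(X)$. It sends $F_u$ to $u$, by the definition of $D_u$. We have $H_T^*(X)=H^*_G(X)\otimes_R\mathbb C[x]$, and equivariant integration commutes with restriction from $G$ to $T$. Hence $QH^*_T(X)=QH_G^*(X)\otimes_R\mathbb C[x]$, which is the stated quotient. □

## References

[1] A. Borel, Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts, *Ann. of Math.* **57** (1953), 115–207.

[2] A. Braverman, Instanton counting via affine Lie algebras I, arXiv:math/0401409.

[3] A. Braverman, D. Maulik and A. Okounkov, Quantum cohomology of the Springer resolution, *Adv. Math.* **227** (2011), 421–458.

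[4] C. H. Chow, On D. Peterson's presentation of quantum cohomology of $G/P$, arXiv:2210.17382.

[5] W. Fulton and R. Pandharipande, Notes on stable maps and quantum cohomology, in *Algebraic Geometry, Santa Cruz 1995*, Proc. Sympos. Pure Math. **62**, Part 2, 45–96.

[6] A. Givental, Equivariant Gromov–Witten invariants, *Internat. Math. Res. Notices* (1996), no. 13, 613–663.

[7] A. Givental, Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture, arXiv:alg-geom/9612001.

[8] A. Givental, *Topics in enumerative algebraic geometry*, lecture notes, Berkeley, Lectures 12, 13 and 20.

[9] A. Givental and B. Kim, Quantum cohomology of flag manifolds and Toda lattices, *Comm. Math. Phys.* **168** (1995), 609–641.

[10] A. Givental and Y.-P. Lee, Quantum K-theory on flag manifolds, finite-difference Toda lattices and quantum groups, arXiv:math/0108105.

[11] R. Goodman and N. Wallach, Classical and quantum-mechanical systems of Toda lattice type I, *Comm. Math. Phys.* **83** (1982), 355–386.

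[12] M. Guest, Quantum cohomology via D-modules, arXiv:math/0206212.

[13] B. Kim, On equivariant quantum cohomology, *Internat. Math. Res. Notices* (1996), no. 17, 841–851.

[14] B. Kim, Quantum cohomology of flag manifolds $G/B$ and quantum Toda lattices, *Ann. of Math.* **149** (1999), 129–148.

[15] B. Kostant, On Whittaker vectors and representation theory, *Invent. Math.* **48** (1978), 101–184.

[16] B. Kostant, The solution to a generalized Toda lattice and representation theory, *Adv. Math.* **34** (1979), 195–338.

[17] A.-L. Mare, Relations in the quantum cohomology ring of $G/B$, arXiv:math/0210026.

[18] *$q$-difference Toda Hamiltonians and quantum $K$-theory*, preprint, arXiv:2612.33879.
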